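\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Mean convex domains and inscribed balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by an inscribed ball and a Lagrange multiplier, of the theorem of Ge and Xue that the mean curvature has infimum zero on each boundary component of a mean convex domain in $\mathbb{R}^n$ with disconnected boundary.
\end{abstract}
\maketitle

\section{Introduction}
Mean convexity makes it hard for a boundary to be disconnected. By Kasue \cite{Kas1983}, a complete connected manifold with nonnegative Ricci curvature and disconnected mean convex boundary is a Riemannian product, provided some boundary component is compact. In $\mathbb{R}^3$ compactness is not needed: the work of Hoffman and Meeks \cite{HM1990} leaves only slabs. For $n\ge 4$ this rigidity is lost, since a catenoid in $\mathbb{R}^n$ stays between two parallel hyperplanes. Gromov \cite[Section 3, Conjecture 1]{Gro2019} conjectured that the following statement survives in all dimensions. It was proved independently by Ge \cite{Ge2026} and Xue \cite{Xue2026}.

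\begin{theorem}\label{thm:Main}
Let $X\subset\mathbb{R}^n$, $n\ge 2$, be a connected unbounded domain whose boundary is of class $C^2$, is disconnected, and has mean curvature $H\ge 0$. Then each connected component $\Sigma$ of $\partial X$ satisfies
\[
	\inf_{\Sigma}H=0.
\]
\end{theorem}

Here $H$ is the sum of the principal curvatures, with the sign that makes it positive when $X$ is a ball.

Both earlier proofs join two boundary components by a minimizing curve and compute a second variation. Ge minimizes $\sqrt{|x-y|}$, plus a small penalty, over pairs of boundary points. The resulting segment is only nearly normal to the boundary, so the tangent planes at its ends can be matched only approximately. The error is divided by the length of the segment, which may tend to zero, and the square root is what keeps it under control. Xue, following Ilmanen \cite{Ilm1996}, takes a shortest geodesic of a complete conformal metric on a large ball, and estimates the curvature terms of that metric along the geodesic.

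Our proof replaces the curve by a ball. Among all balls meeting both $\Sigma$ and the rest of the boundary, we take one that minimizes
\[
	\text{radius}+\varepsilon\,|\text{center}|^2 .
\]
It is inscribed in $X$, and the tangent planes at two of its contact points are exact mirror images of each other. So there is no matching error, and the radius, however small, does not enter the estimate. The only calculation is the second derivative test for a constrained minimum.

Several ingredients are borrowed. Forcing a minimum by a small penalty is the device of \cite{Ge2026}, and goes back at least to Omori \cite{Omo1967}. Replacing a distance function by a smooth function above it is Calabi's trick \cite{Cal1958}. The mirror symmetry at two contact points of an inscribed ball is used in Andrews' proof of noncollapsing \cite{And2012}.

\section{Proof of the theorem}
We quote one result, the Jordan--Brouwer separation theorem, on which both earlier proofs also rely: \emph{if a connected embedded $C^2$ hypersurface without boundary is a closed subset of $\mathbb{R}^n$, then its complement has two components, one on each side of the hypersurface at each of its points} (see \cite{Sam1969, Fei1988}).

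Put $\Gamma=\partial X\setminus\Sigma$. The sets $\Sigma$ and $\Gamma$ are unions of components of the manifold $\partial X$, so they are closed in $\mathbb{R}^n$. They are also disjoint and nonempty. Define
\[
	F(p)=\max\{d(p,\Sigma),\,d(p,\Gamma)\}+\varepsilon|p|^2,\qquad p\in\mathbb{R}^n,
\]
where $0<\varepsilon\le 1/(16D)$ and $D=\max\{d(0,\Sigma),d(0,\Gamma)\}>0$. Since $F$ is continuous and tends to infinity, it has a minimum point $z$. From $\varepsilon|z|^2\le F(z)\le F(0)=D$ we get
\begin{equation}\label{eq:slope}
	|2\varepsilon z|\le 2\sqrt{\varepsilon D}\le \tfrac12 .
\end{equation}

\begin{lemma}\label{lem:ball}
The point $z$ is the center of an open ball $U\subset X$, of radius $r>0$, whose boundary contains a point $x\in\Sigma$ and a point $y\in\Gamma$.
\end{lemma}
\begin{proof}
Let $x\in\Sigma$ and $y\in\Gamma$ be points nearest to $z$. If $|z-x|>|z-y|$, move $z$ toward $x$ at unit speed. The first term of $F$ initially decreases at rate $1$, while by \eqref{eq:slope} the second increases at rate at most $\frac12$. This contradicts minimality. By symmetry $|z-x|=|z-y|=:r$, and $r>0$ because $x\ne y$.

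The open ball $U$ of radius $r$ about $z$ misses $\partial X$, so it lies either in $X$ or outside $\overline X$. In the second case $X\cup\{y\}\cup U$ would be a connected subset of $\mathbb{R}^n\setminus\Sigma$ reaching $x$ from both sides of $\Sigma$, which the separation theorem forbids.
\end{proof}

Thus $a=(z-x)/r$ and $b=(z-y)/r$ are the inward unit normals at $x$ and $y$, and $a\ne b$. Let $h_x,h_y$ be the second fundamental forms there, with traces $H(x),H(y)$. Let $P,Q$ be the orthogonal projections onto $T_x\Sigma=a^\perp$ and $T_y\Gamma=b^\perp$. Finally, let $\Pi=(a-b)^\perp$, the direction of the mirror that exchanges $x$ and $y$.

\begin{lemma}\label{lem:Lagrange}
There are $\lambda,\mu\ge\frac14$ with $\lambda+\mu=1$ such that
\begin{gather}
	|\lambda a+\mu b|\le\tfrac12, \label{eq:first}\\
	\lambda\,h_x(P\xi,P\xi)+\mu\,h_y(Q\xi,Q\xi)\le 2\varepsilon|\xi|^2
	\qquad\text{for all }\xi\in\Pi. \label{eq:second}
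\end{gather}
\end{lemma}
\begin{proof}
Near $x$, write $\Sigma$ as a graph $\{x+w+u(w)a\}$ over small $w\in a^\perp$. Then $u(0)=0$, $\nabla u(0)=0$ and $\Hess u(0)=h_x$. The height of $p$ above this graph,
\[
	f(p)=\langle p-x,a\rangle-u\big(P(p-x)\big),
\]
is a $C^2$ function near $z$, because $P(z-x)=0$. At $z$ it satisfies
\[
	f=r,\qquad \nabla f=a,\qquad \Hess f(\xi,\xi)=-h_x(P\xi,P\xi).
\]
Since $p-f(p)a\in\Sigma$, we have $f\ge d(\cdot,\Sigma)$ near $z$. Define $g\ge d(\cdot,\Gamma)$ in the same way from $y$, $b$ and $Q$.

As $a\ne b$, the set $\{f=g\}$ is a $C^2$ hypersurface near $z$, with tangent space $\Pi$ at $z$. On it $f+\varepsilon|p|^2\ge F(p)\ge F(z)$, with equality at $z$. By the Lagrange multiplier rule, there are real numbers $\lambda,\mu$ with $\lambda+\mu=1$ such that
\[
	L=\lambda f+\mu g+\varepsilon|p|^2
\]
has $\nabla L(z)=0$. Since $L$ restricted to $\{f=g\}$ has a local minimum at $z$, also $\Hess L(z)\ge0$ on $\Pi$. The latter is \eqref{eq:second}. The former says $\lambda a+\mu b=-2\varepsilon z$, which gives \eqref{eq:first} by \eqref{eq:slope}. In particular $\big||\lambda|-|\mu|\big|\le\frac12$, and together with $\lambda+\mu=1$ this forces $\lambda,\mu\ge\frac14$.
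\end{proof}

It remains to take the trace of \eqref{eq:second}. For $\xi\in\Pi$ we have $\langle\xi,a\rangle=\langle\xi,b\rangle=\langle\xi,\lambda a+\mu b\rangle$, so by \eqref{eq:first}
\[
	|P\xi|^2=|Q\xi|^2\ge\tfrac34|\xi|^2 .
\]
Hence $P$ and $Q$ induce the same inner product on $\Pi$. Let $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis for it. Then $\{P\xi_i\}$ and $\{Q\xi_i\}$ are orthonormal bases of $T_x\Sigma$ and $T_y\Gamma$, and $|\xi_i|^2\le\frac43$. Summing \eqref{eq:second} over the $\xi_i$ gives
\[
	\lambda H(x)+\mu H(y)\le\tfrac83(n-1)\varepsilon .
\]
Since $H\ge0$ and $\lambda,\mu\ge\frac14$, we conclude that
\begin{equation}\label{eq:Main}
	0\le\inf_\Sigma H\le H(x)+H(y)\le 11(n-1)\varepsilon .
\end{equation}
Letting $\varepsilon\to0$ proves Theorem \ref{thm:Main}. \qed

\begin{remark}
The argument also recovers, for mean convex $X$ and up to the constant, the quadratic decay found in \cite[Section 3]{Xue2026}. Given $R\ge4D$, take $\varepsilon=D/R^2$. The inequality $F(z)\le D$ gives $|z|<R$ and $r\le D(1-|z|^2/R^2)\le R-|z|$. So $|x|,|y|\le R$, and by \eqref{eq:Main} we have $H(x)+H(y)\le 11(n-1)D/R^2$.
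\end{remark}

\end{document}
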